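\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}

\begin{document}

\title[The resolvent criterion for metastability]
{A First-Jump Proof of the Resolvent Criterion for Metastability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Landim, Marcondes and Seo
which characterizes metastable Markov chains through their
resolvents. One application of the strong Markov property, at the
first change of well, takes the place of both the tightness estimates
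and the martingale problem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A metastable system rests for long periods in one of a few regions of
its state space, called wells, and passes quickly from one to another.

In the pathwise approach of Cassandro, Galves, Olivieri and Vares
\cite{CGOV}, a signature of this behavior is an asymptotically
exponential exit time. Bovier, Eckhoff, Gayrard and Klein \cite{BEGK}
later obtained sharp estimates for such times from potential theory.
Beltr\'an and Landim \cite{BL1, BL2} then defined metastability by two
requirements: little time is spent outside the wells, and, once this
time is erased, the label of the current well converges to a Markov
chain.

Landim, Marcondes and Seo \cite[Theorem 2.3]{LMS} discovered that the
two requirements together are equivalent to the uniform convergence,
on the wells, of the solutions of certain resolvent equations. The
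purpose of this note is to prove this equivalence, in full, by
elementary means.

\smallskip\noindent{\bf Earlier proofs.}
The substantial part of the theorem is the passage from resolvents to
convergence in the Skorohod topology. In \cite[Section 4]{LMS} it
takes four steps. One bounds the probability of an early transition.
One deduces tightness from Aldous' criterion, by an argument given in
\cite[Theorem 5.4]{LMS0}. One time-changes a martingale and estimates
the resulting errors. Finally, one identifies the limit points by
uniqueness for a martingale problem.

Recent extensions keep this scheme. Marcondes and Vaienti \cite{MV}
carry the original argument over to randomly perturbed maps. Kim and
Lee \cite{KL} allow countably many wells, again through Aldous'
criterion and the identification of limit points. The general
approximation theorems for Markov processes \cite[Chapter 4]{EK} offer
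another route, but they too rest on compactness criteria in path
space.

\smallskip\noindent{\bf The first jump.}
Our proof has none of the four steps. Let $\ms L$ be the generator of
the limit chain, and fix a state $x$. We may prescribe a function $f$
arbitrarily away from $x$ and then choose $f(x)$ so that
$g=(\lambda-\ms L)f$ vanishes at $x$. For a path $\omega$ which starts
from $x$, the integral $\int_0^\infty e^{-\lambda t}g(\omega(t))\,dt$
then collects nothing before the first jump. Its mean is thus the
expected discounted value of $f$ at that jump. As $f$ is arbitrary
away from $x$, the resolvent determines the joint law of the time and
the destination of the first jump. Induction gives the following
jumps, and a path in a finite set is nothing more than the list of its
jumps.

\smallskip\noindent{\bf Comments.}
Several ingredients are borrowed. The use of $g\equiv 1$ to control
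the time spent outside the wells and the change of variables in Lemma
\ref{l1} come from \cite{LMS}, and our proof of necessity is a
shortened form of the one given there. The solution of the resolvent
equation is already stopped at the first change of well in
\cite[Lemma 4.2]{LMS}, following Rezakhanlou and Seo \cite{RS}, in
order to get the upper bound needed for tightness. What we add is the
choice $g(x)=0$, with which this stopping identifies the limit law.

Following a reduced process one transition at a time is an old idea;
see, for instance, \cite{KT, DW}, and \cite{X} for the weak
convergence of jump processes. Lemma \ref{l3} is a case of the
classical principle that a multiplicative family of functions which
determines the convergence of points also determines that of
probability measures, cf.\ \cite[Theorem 3.4.5]{EK} and \cite{BK}. We
prove it by the usual embedding in a cube.

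\section{The Resolvent Criterion}
\label{sec2}

This section fixes the setting, which is that of \cite{BL1, LMS}, and
states the theorem.

For each $N\ge1$, let $\xi_N(\cdot)$ be an irreducible continuous-time
Markov chain on a finite set $\mc H_N$, with generator $\ms L_N$. We
write $\mb E^N_\eta$ for the expectation when $\xi_N(0)=\eta$. The
wells are disjoint non-empty sets $\mc E^x_N\subset\mc H_N$, indexed
by a finite set $S$ which does not depend on $N$. Put
\begin{equation*}
\mc E_N=\bigcup_{x\in S}\mc E^x_N\;,\qquad
\breve{\mc E}^x_N=\mc E_N\setminus\mc E^x_N\;,\qquad
\Delta_N=\mc H_N\setminus\mc E_N\;,
\end{equation*}
and let $\Psi_N\colon\mc E_N\to S$ take the value $x$ on $\mc E^x_N$.
With $\chi_{\mc A}$ the indicator of $\mc A$, the time spent in the
wells and its inverse are
\begin{equation*}
T_N(s)=\int_0^s\chi_{\mc E_N}(\xi_N(u))\,du\;,\qquad
U_N(t)=\sup\{s\ge0: T_N(s)\le t\}\;.
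\end{equation*}
By irreducibility, $T_N(s)\to\infty$ almost surely as $s\to\infty$.
The \emph{order process} is
\begin{equation*}
Y_N(t)=\Psi_N\big(\xi_N(U_N(t))\big)\;,\qquad t\ge0\;.
\end{equation*}
In words, the time intervals spent in $\mc E_N$ are placed end to end,
and only the label of the well is recorded.

Let $D$ be the space of right-continuous paths $\omega\colon\bb R_+\to
S$ with left limits, equipped with the Skorohod topology. As $S$ is
finite, a path has finitely many jumps in each bounded interval, and
convergence takes the following form \cite[Proposition 3.5.3]{EK}:
$\omega_j\to\omega$ if and only if, for arbitrarily large $t$, there
are increasing homeomorphisms $\gamma_j$ of $\bb R_+$ such that
\begin{equation}
\label{sk}
\sup_{s\le t}|\gamma_j(s)-s|\to0\;,\qquad
\omega_j\circ\gamma_j=\omega\ \text{ on $[0,t]$ for all large $j$}\;.
\end{equation}

For $\eta\in\mc E_N$, let $\bb Q^N_\eta$ be the law of $Y_N$ on $D$
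when $\xi_N(0)=\eta$. Fix a generator
\begin{equation*}
(\ms Lf)(x)=\sum_{y\ne x}r(x,y)\,[\,f(y)-f(x)\,]
\end{equation*}
on $S$, and let $\bb Q_x$ be the law of the corresponding chain
started at $x$. The rates $r(x,y)\ge0$ are arbitrary; in particular,
absorbing states are allowed.

\medskip\noindent{\bf Condition $\mf C_{\ms L}$.}
Whenever $x\in S$ and $\eta^N\in\mc E^x_N$ for every $N$, the measures
$\bb Q^N_{\eta^N}$ converge weakly to $\bb Q_x$.

\medskip\noindent{\bf Condition $\mf D$.}
For each $t>0$,
\begin{equation*}
a_N(t):=\sup_{\eta\in\mc E_N}
\mb E^N_\eta\Big[\int_0^t\chi_{\Delta_N}(\xi_N(s))\,ds\Big]
\;\longrightarrow\;0\quad\text{as } N\to\infty\;.
\end{equation*}

\begin{definition}[\cite{BL1}]
We call $\xi_N(\cdot)$ $\ms L$-metastable when it satisfies both
$\mf C_{\ms L}$ and $\mf D$.
\end{definition}

Given $\lambda>0$ and $g\colon S\to\bb R$, let $G_N$ be equal to
$g\circ\Psi_N$ on $\mc E_N$ and to $0$ on $\Delta_N$. Define
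$F_N\colon\mc H_N\to\bb R$ and $f\colon S\to\bb R$ by
\begin{equation}
\label{res}
(\lambda-\ms L_N)F_N=G_N\;,\qquad(\lambda-\ms L)f=g\;.
\end{equation}

\medskip\noindent{\bf Condition $\mf R_{\ms L}$.}
For every choice of $\lambda>0$, $g\colon S\to\bb R$ and $x\in S$,
\begin{equation*}
\lim_{N\to\infty}\,\sup_{\eta\in\mc E^x_N}|F_N(\eta)-f(x)|=0\;.
\end{equation*}

\begin{theorem}[Landim, Marcondes and Seo]
\label{main}
Condition $\mf R_{\ms L}$ is equivalent to the $\ms L$-metastability
of $\xi_N(\cdot)$.
\end{theorem}

\begin{remark}
The proof applies unchanged to irreducible recurrent chains on
countable sets $\mc H_N$, with $F_N$ the bounded solution of
\eqref{res}.
\end{remark}

The proof occupies Section \ref{sec3}. Besides \eqref{sk}, it uses
four textbook facts: the resolvent is the Laplace transform of the
semigroup, the strong Markov property, the Stone--Weierstrass theorem,
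and the characterization of weak convergence by closed sets.

\section{Proof of Theorem \ref{main}}
\label{sec3}

Write $\bb Q[\Phi]$ for the integral of $\Phi$ with respect to
$\bb Q$. Let $\ms G$ be the linear space of bounded measurable
functions $\Phi\colon D\to\bb R$ such that
\begin{equation}
\label{good}
\lim_{N\to\infty}\,\sup_{\eta\in\mc E^x_N}
\big|\,\bb Q^N_\eta[\Phi]-\bb Q_x[\Phi]\,\big|=0
\qquad\text{for all }x\in S\;.
\end{equation}
For $\lambda>0$ and $g\colon S\to\bb R$, set
\begin{equation*}
I_{\lambda,g}(\omega)=\int_0^\infty e^{-\lambda t}\,g(\omega(t))\,dt\;.
\end{equation*}
The solutions of \eqref{res} are
\begin{equation}
\label{rep}
F_N(\eta)=\mb E^N_\eta\Big[\int_0^\infty
e^{-\lambda s}\,G_N(\xi_N(s))\,ds\Big]\;,\qquad
f(x)=\bb Q_x[I_{\lambda,g}]\;.
\end{equation}
Our first lemma, which serves for both implications, restates
$\mf R_{\ms L}$ in terms of the order process.

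\begin{lemma}
\label{l1}
Condition $\mf R_{\ms L}$ holds if and only if $\mf D$ holds and all
the functions $I_{\lambda,g}$ belong to $\ms G$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$, and let
\begin{equation*}
d_N=\sup_{\eta\in\mc E_N}\mb E^N_\eta\Big[\int_0^\infty
e^{-\lambda s}\,\chi_{\Delta_N}(\xi_N(s))\,ds\Big]\;.
\end{equation*}
Since $e^{-\lambda t}a_N(t)\le d_N\le a_N(t)+e^{-\lambda t}/\lambda$
for all $t>0$, condition $\mf D$ is equivalent to $d_N\to0$. For
$g\equiv1$, \eqref{rep} gives $f\equiv1/\lambda$ and
$\sup_{\mc E_N}|F_N-1/\lambda|=d_N$. Hence $\mf R_{\ms L}$ implies
$\mf D$.

For general $g$, the substitution $t=T_N(s)$ on each interval spent in
$\mc E_N$ yields
\begin{equation*}
I_{\lambda,g}(Y_N)=\int_0^\infty e^{-\lambda T_N(s)}G_N(\xi_N(s))\,ds\;,
\qquad
\frac1\lambda=\int_0^\infty
e^{-\lambda T_N(s)}\chi_{\mc E_N}(\xi_N(s))\,ds\;.
\end{equation*}
As $T_N(s)\le s$ and $|G_N|\le\|g\|_\infty\,\chi_{\mc E_N}$, for
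$\eta\in\mc E_N$ we get
\begin{align*}
\big|\,\bb Q^N_\eta[I_{\lambda,g}]-F_N(\eta)\,\big|
&\le\|g\|_\infty\,\mb E^N_\eta\Big[\int_0^\infty
\big(e^{-\lambda T_N(s)}-e^{-\lambda s}\big)\,
\chi_{\mc E_N}(\xi_N(s))\,ds\Big]\\
&=\|g\|_\infty\,\mb E^N_\eta\Big[\,\frac1\lambda-\int_0^\infty
e^{-\lambda s}\,\chi_{\mc E_N}(\xi_N(s))\,ds\Big]
\;\le\;\|g\|_\infty\,d_N\;.
\end{align*}
Under $\mf D$ we may therefore replace $F_N(\eta)$ by
$\bb Q^N_\eta[I_{\lambda,g}]$ in condition $\mf R_{\ms L}$. By
\eqref{rep}, the result is \eqref{good} for $\Phi=I_{\lambda,g}$.
\end{proof}

\subsection{From condition $\mf R_{\ms L}$ to $\mf C_{\ms L}$ and $\mf D$}

For $\omega\in D$, let $t_0=0$ and let $t_n=t_n(\omega)$ be the time
of the $n$-th jump, with $t_n=\infty$ if there are fewer than $n$
jumps. For $\Phi\colon D\to\bb R$ and $\lambda>0$, define
\begin{equation*}
(\Theta_\lambda\Phi)(\omega)
=e^{-\lambda t_1}\,\Phi\big(\omega(t_1+\cdot)\big)\;,
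\end{equation*}
to be read as $0$ if $t_1=\infty$. The following lemma is the heart of
the proof.

\begin{lemma}
\label{l2}
Suppose that all the functions $I_{\lambda,g}$ belong to $\ms G$. If
$\Phi\in\ms G$ and $\lambda>0$, then $\Theta_\lambda\Phi\in\ms G$.
\end{lemma}

\begin{proof}
We may assume that $|S|\ge2$, for otherwise $\Theta_\lambda\Phi=0$.
Fix $x\in S$, and define
\begin{equation*}
f(y)=\bb Q_y[\Phi]\quad\text{for }y\ne x\;,\qquad
f(x)=\frac{\sum_{y\ne x}r(x,y)\,f(y)}{\lambda+\sum_{y\ne x}r(x,y)}\;.
\end{equation*}
Let $g=(\lambda-\ms L)f$, $I=I_{\lambda,g}$ and $J=\Phi-I$. Then
$J\in\ms G$ and, by \eqref{rep}, $\bb Q_y[J]=0$ for all $y\ne x$.
The choice of $f(x)$ makes $g(x)=0$. Hence $I=\Theta_\lambda I$ on the
paths which start from $x$, that is,
\begin{equation}
\label{dec}
\Theta_\lambda\Phi=I+\Theta_\lambda J
\qquad\text{on }\{\omega(0)=x\}\;.
\end{equation}

Start $\xi_N$ from $\eta\in\mc E^x_N$, and let $\tau$ be the hitting
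time of $\breve{\mc E}^x_N$, which is almost surely finite. The first
jump of $Y_N$ occurs at time $T_N(\tau)$, and $Y_N(T_N(\tau)+\cdot)$
is the order process of the path $\xi_N(\tau+\cdot)$. By the strong
Markov property at $\tau$,
\begin{equation*}
\big|\,\bb Q^N_\eta[\Theta_\lambda J]\,\big|
=\Big|\,\mb E^N_\eta\Big[e^{-\lambda T_N(\tau)}\,
\bb Q^N_{\xi_N(\tau)}[J]\Big]\Big|
\le\sup_{\zeta\in\breve{\mc E}^x_N}\big|\,\bb Q^N_\zeta[J]\,\big|\;.
\end{equation*}
The right-hand side does not depend on $\eta$, and it tends to $0$
because $J\in\ms G$ and $\bb Q_y[J]=0$ for $y\ne x$. For the limit
chain, the same property at the first jump gives
$\bb Q_x[\Theta_\lambda J]=0$. Since $I\in\ms G$, \eqref{dec} shows
that $\Theta_\lambda\Phi$ satisfies \eqref{good} at $x$, and $x$ was
arbitrary.
\end{proof}

We now describe the functions obtained by iterating this lemma. An
\emph{itinerary with $n\ge0$ steps} is a sequence $w=(x_0,\dots,x_n)$
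in $S$ whose consecutive terms differ. Let $A_w$ be the set of paths
such that $t_n<\infty$ and $\omega(t_k)=x_k$ for $0\le k\le n$. For
$\bs\lambda=(\lambda_1,\dots,\lambda_n)\in(0,\infty)^n$, put
\begin{equation*}
\Phi_{w,\bs\lambda}=\prod_{k=1}^n e^{-\lambda_k(t_k-t_{k-1})}
\quad\text{on }A_w\;,\qquad
\Phi_{w,\bs\lambda}=0\quad\text{off }A_w\;.
\end{equation*}
These functions determine weak convergence on $D$.

\begin{lemma}
\label{l3}
Let $Q_N$, $Q$ be probability measures on $D$ such that
$Q_N[\Phi_{w,\bs\lambda}]\to Q[\Phi_{w,\bs\lambda}]$ for all $w$ and
$\bs\lambda$. Then $Q_N$ converges weakly to $Q$.
\end{lemma}

\begin{proof}
Let $W$ be the countable set of all itineraries. Let
$\phi_w=e^{-t_n}\chi_{A_w}$ be the function $\Phi_{w,\bs\lambda}$ with
all $\lambda_k=1$, and consider the measurable map
$\phi=(\phi_w)_{w\in W}$ from $D$ to the compact metrizable space
$[0,1]^W$.

A product $\Phi_{v,\bs\mu}\,\Phi_{w,\bs\lambda}$ vanishes unless one
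itinerary is an initial segment of the other. In that case it is again
a function of the same type: keep the longer itinerary and add the
exponents of the common steps. Thus $Q_N[p\circ\phi]\to Q[p\circ\phi]$
for every polynomial $p$ in finitely many coordinates. By the
Stone--Weierstrass theorem, $Q_N\circ\phi^{-1}$ converges weakly to
$Q\circ\phi^{-1}$.

We claim that $\phi(\omega_j)\to\phi(\omega)$ implies
$\omega_j\to\omega$. Indeed, $e^{-t_k}$ is the sum of $\phi_v$ over
the finitely many itineraries $v$ with $k$ steps, so
$t_k(\omega_j)\to t_k(\omega)$ in $[0,\infty]$ for each $k$. Take any
$t>0$ which is not a jump time of $\omega$, say
$t_n(\omega)<t<t_{n+1}(\omega)$, and let $w$ be the itinerary with $n$
steps such that $\omega\in A_w$. For large $j$ we have
$t_n(\omega_j)<t<t_{n+1}(\omega_j)$, and also $\omega_j\in A_w$
because $\phi_w(\omega)>0$. Let $\gamma_j$ send $t_k(\omega)$ to
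$t_k(\omega_j)$ for $0\le k\le n$, be the identity on $[t,\infty)$,
and be linear in between. These maps satisfy \eqref{sk}, which proves
the claim.

Let $C\subset D$ be closed, and let $K$ be the closure of $\phi(C)$ in
$[0,1]^W$. By the claim, $C=\phi^{-1}(K)$. Therefore
\begin{equation*}
\limsup_{N\to\infty}Q_N(C)
=\limsup_{N\to\infty}Q_N(\phi^{-1}(K))
\le Q(\phi^{-1}(K))=Q(C)\;.
\end{equation*}
As this holds for every closed set, $Q_N$ converges weakly to $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, sufficiency of $\mf R_{\ms L}$]
Assume $\mf R_{\ms L}$. By Lemma \ref{l1}, condition $\mf D$ holds and
Lemma \ref{l2} applies. The space $\ms G$ contains the constants. It
is stable under multiplication by $\chi_{\{\omega(0)=x_0\}}$, since
both measures in \eqref{good} are carried by $\{\omega(0)=x\}$. Now
$\Phi_{w,\bs\lambda}=\chi_{\{\omega(0)=x_0\}}$ if $n=0$, while for
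$n\ge1$,
\begin{equation*}
\Phi_{w,\bs\lambda}=\chi_{\{\omega(0)=x_0\}}\;
\Theta_{\lambda_1}\Phi_{(x_1,\dots,x_n),(\lambda_2,\dots,\lambda_n)}\;.
\end{equation*}
By induction on $n$, every $\Phi_{w,\bs\lambda}$ belongs to $\ms G$.
Lemma \ref{l3}, with $Q_N=\bb Q^N_{\eta^N}$ and $Q=\bb Q_x$, gives
$\mf C_{\ms L}$.
\end{proof}

\subsection{From conditions $\mf C_{\ms L}$ and $\mf D$ to $\mf R_{\ms L}$}

Only Lemma \ref{l1} is needed here.

\begin{proof}[Proof of Theorem \ref{main}, necessity of $\mf R_{\ms L}$]
Assume $\mf C_{\ms L}$ and $\mf D$. If $\omega_j\to\omega$, then, by
\eqref{sk}, $\omega_j(t)\to\omega(t)$ at each $t$ which is not a jump
time of $\omega$. By dominated convergence, the bounded function
$I_{\lambda,g}$ is continuous on $D$. Choose $\eta^N\in\mc E^x_N$
which attains, up to $1/N$, the supremum in \eqref{good} for
$\Phi=I_{\lambda,g}$. Condition $\mf C_{\ms L}$ along this sequence
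shows that the supremum tends to $0$. Thus $I_{\lambda,g}\in\ms G$,
and Lemma \ref{l1} gives $\mf R_{\ms L}$.
\end{proof}

\begin{remark}
Condition $\mf D$ enters only through Lemma \ref{l1}. The rest of the
argument shows that, whether or not $\mf D$ holds, $\mf C_{\ms L}$ is
equivalent to the requirement that all the functions $I_{\lambda,g}$
belong to $\ms G$.
\end{remark}

\begin{remark}
Tightness estimates serve to exclude very short visits to a well. No
such estimate is needed above because the functions
$\Phi_{w,\bs\lambda}$ record every visit, however short. Lemma
\ref{l2} gives access to them because the convergence in
$\mf R_{\ms L}$ is uniform on the wells, and so holds at the random
entrance point $\xi_N(\tau)$.
\end{remark}

\end{document}
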